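\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{On the relations of Nichols algebras\\ and their dependence on the braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

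\section*{Introduction}

Since the work of Lusztig \cite{Lu} and Rosso \cite{Ro}, it has been known
that the positive part of a quantized enveloping algebra can be recovered from
a matrix of scalars, without writing down the Serre relations. The construction
applies to every matrix with non-zero entries, and it produces the
\emph{Nichols algebras of diagonal type}. Those with a finite root system have
been classified \cite{He} and presented by generators and relations \cite{An}.
For an arbitrary matrix, the ideal of relations is given only as a kernel, and
one would like to know how it varies with the matrix.

Let $K$ be an algebraically closed field and $T:=(K^\times)^{r\times r}$. For
$q=(q_{ij})\in T$, let $V$ be the vector space with basis $v_1,\ldots,v_r$ and
braiding $v_i\otimes v_j\mapsto q_{ij}\,v_j\otimes v_i$. The Nichols algebra
$\B(q)$ is the quotient of the tensor algebra of $V$ by the kernels of the
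quantum symmetrizers. It is graded by $\N^r$. We order $\N^r$ componentwise,
write $|\alpha|:=\sum_i\alpha_i$, and set
$$b_{j,\alpha}(q):=\dim\Tor_j^{\B(q)}(K,K)_\alpha .$$
Thus $b_{2,\alpha}(q)$ is the number of relations of degree $\alpha$ in a
minimal presentation. We also set
$$\chi(\beta,\gamma):=\prod_{i,j}q_{ij}^{\beta_i\gamma_j},\qquad
M_\beta(q):=\chi(\beta,\beta)\prod_i q_{ii}^{-\beta_i}.$$

The \emph{first} relations of $\B(q)$ are well understood. The determinant of
the symmetrizer is a product of cyclotomic polynomials evaluated on monomials
(\cite{Va}, \cite{FG}, \cite{HZ2}), so one knows when $\B(q)$ is free. If there
is no relation in any degree $\beta<\alpha$, the relations of degree $\alpha$
have been counted by Kharchenko \cite{Kh} and by Fr{\o}nsdal and Galindo
\cite{FrGa} for $\alpha=(1,\ldots,1)$, and by Fr{\o}nsdal \cite{Fr} in general.
Fr{\o}nsdal left open the problem of removing this assumption. The difficulty
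is that, once a relation of smaller degree is present, the determinant vanishes
and gives no further information. Apart from particular families of matrices,
the results known to us concern special degrees, such as $(m,2)$ in rank two
\cite{HZ1}.

We give two results which make no assumption on the smaller degrees. The first
one locates the parameters at which anything can change. Let us call
\emph{essential} for $\alpha$ the hypersurfaces $M_\beta=1$ of $T$, where
$\beta\leq\alpha$ and $|\beta|\geq2$.

\begin{thmA}
Suppose that $q$ and $q'$ lie on the same essential hypersurfaces for $\alpha$
and on the same connected component of their intersection. Then
$\dim\B(q)_\beta=\dim\B(q')_\beta$ and $b_{j,\beta}(q)=b_{j,\beta}(q')$ for all
$j$ and all $\beta\leq\alpha$.
\end{thmA}

This holds in every characteristic, and we prove it for the scalar twists of an
arbitrary finite dimensional Yetter--Drinfeld module. In each degree, it
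reduces the whole torus $T$ to an explicit finite list of cases.

The second result counts the relations. Let
$H:=\sum_\beta\dim\B(q)_\beta\,x^\beta$ and write
$$H^{-1}=\sum_\beta y_\beta x^\beta,\qquad -\log H=\sum_\beta\ell_\beta x^\beta,$$
$$s_d(\gamma,\delta):=\chi(\gamma,\delta)\,\chi(\delta,\gamma)\,
\chi(\delta,\delta)^d\prod_i q_{ii}^{-\delta_i}.$$
We define
$$c_\alpha:=-y_\alpha+\sum_{d\geq1}\frac1d
\sum_{\substack{\gamma+d\delta=\alpha\\ \delta\neq0}}y_\gamma\,\ell_\delta
\sum_{\substack{1\leq u\leq d\\ \gcd(u,d)=1}}s_d(\gamma,\delta)^u .$$

\begin{thmB}
Let $K$ be of characteristic $0$ and $|\alpha|\geq2$. If $M_\alpha(q)\neq1$,
then $b_{j,\alpha}(q)=0$ for all $j$. If $M_\alpha(q)=1$, then
$$b_{2,\alpha}=c_\alpha+2b_{3,\alpha}-3b_{4,\alpha}+4b_{5,\alpha}-\cdots .$$
\end{thmB}

Every term on the right depends only on $q$ and on the part of $\B(q)$ in
degrees $<\alpha$. When this part has no relations, the formula reduces to
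$b_{2,\alpha}=c_\alpha$. In general it involves the syzygies among the earlier
relations; we do not obtain a closed formula in terms of $q$ alone.

Both proofs use the theorem of Kapranov and Schechtman \cite{KS} which
identifies $\Tor^{\B(q)}(K,K)$ with the intersection cohomology of a space of
configurations. Over $\C$, one could combine it with the work of Budur and Wang
\cite{BW} to see that the level sets of $b_{j,\alpha}$ are built from torsion
translates of subtori, but this does not say which ones. For the ordinary
cohomology of unitary local systems, Hodge theory gives constancy on explicit
polytopes \cite{Bu}. Our proof of Theorem A is topological. It relies on the
Mellin transform of perverse sheaves, in the manner of Gabber and Loeser
\cite{GL}. The word ``essential'' and the device of cutting a specialization
into one-parameter steps are taken from \cite{Ch}.

In the first section we collect what we need about perverse sheaves. In the
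second, we show that intersection cohomology does not jump along a
one-parameter family of local systems unless a new resonance occurs. Theorem A
is proved in the third section. The fourth contains the proof of Theorem B and
some examples.

\section{On Perverse Sheaves}

In Sections 1 and 2, $K$ is an arbitrary field. Varieties are complex and carry
the classical topology, complexes are bounded constructible complexes of
$K$-vector spaces, and all functors are derived.

\subsection{Generalities}

We denote Euler characteristics by $e$. The following facts can be found in
\cite{BBD}, \cite{KaSc} and \cite{Sch}.

\begin{description}
\item[(P1)] If $g$ is an affine morphism, then $g_*$ is right $t$-exact and
$g_!$ is left $t$-exact. If $g$ is moreover quasi-finite, both are $t$-exact.

\item[(P2)] Let $k$ be the inclusion of the complement of a principal divisor
$D$ and let $F$ be a perverse sheaf on this complement. Up to a shift,
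$(k_*F)|_D$ is the cone of $\mathsf{T}-1$, where $\mathsf{T}$ is the monodromy
of the perverse nearby cycles $\psi F$. The functor $\psi$ is exact.

\item[(P3)] Let $E$ be a real vector space and $p:E\times Z\rightarrow Z$ the
projection. If the cohomology sheaves of $F$ are constant on the orbits of the
positive dilations of $E$, then $p_*F\simeq F|_{\{0\}\times Z}$.

\item[(P4)] If the cohomology sheaves of $F$ are locally constant on the strata
$S$ of an algebraic stratification of $Z$ with connected strata, then
$e(Z,F)=\sum_S e(S)\,e(F_{z_S})$, where $z_S\in S$.
\end{description}

Let $j:U\rightarrow X$ be an affine open immersion, with $U$ smooth of
dimension $n$. If $L$ is a local system on $U$, then $\IC(L)$ denotes the image
of the canonical morphism of perverse sheaves $j_!L[n]\rightarrow j_*L[n]$.

\subsection{Clean sheaves}

We set $Y:=X\times\C^\times$. We denote by $k:Y\rightarrow X\times\PP^1$ the
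inclusion and by $\pi:Y\rightarrow X$, $p:Y\rightarrow\C^\times$ the
projections.

\begin{definition}
A perverse sheaf $F$ on $Y$ is clean if $k_!F\rightarrow k_*F$ is an
isomorphism, that is, if $k_*F$ has zero stalks on $X\times\{0,\infty\}$.
\end{definition}

The Verdier dual of a clean sheaf is clean.

\begin{lemma}\label{serre}
Subobjects and quotients of a clean sheaf are clean. If $F$ is clean, then
$\pi_!F\simeq\pi_*F$ and this complex is perverse.
\end{lemma}
\begin{proof}
By (P2), $F$ is clean if and only if $\mathsf{T}-1$ is an automorphism of its
nearby cycles at $0$ and at $\infty$. An automorphism of an object of finite
length induces an automorphism of every stable subobject and of the
corresponding quotient. Since $\psi$ is exact, the first assertion follows.
The projection $X\times\PP^1\rightarrow X$ is proper, so $\pi_!F\simeq\pi_*F$.
As $\pi$ is affine, this complex is perverse by (P1).
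\end{proof}

Let $f:U\rightarrow\C^\times$ be a regular function. Its graph
$g:U\rightarrow Y$, $u\mapsto(u,f(u))$, is an affine immersion. For a local
system $L$ on $U$, we set
$$F_!(L):=g_!L[n],\qquad F_*(L):=g_*L[n],\qquad
F(L):=\mathrm{Im}\bigl(F_!(L)\rightarrow F_*(L)\bigr).$$

\begin{proposition}\label{push}
If $F_!(L)$ and $F_*(L)$ are clean, then $F(L)$ is clean and
$\pi_*F(L)\simeq\IC(L)$.
\end{proposition}
\begin{proof}
By lemma \ref{serre}, the kernel, the image and the cokernel of
$F_!(L)\rightarrow F_*(L)$ are clean, and $\pi_*$ sends short exact sequences
of clean sheaves to short exact sequences of perverse sheaves. Since
$\pi\circ g=j$, we obtain
$$j_!L[n]=\pi_!F_!(L)\simeq\pi_*F_!(L)\twoheadrightarrow\pi_*F(L)
\hookrightarrow\pi_*F_*(L)=j_*L[n].$$
The composite is the identity over $U$, so it is the canonical morphism.
\end{proof}

\subsection{Kummer twists}

For $s\in K^\times$, let $\Ku_s$ be the local system of rank one on
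$\C^\times$ with monodromy $s$. Let $k_0:\C^\times\rightarrow\PP^1$ be the
inclusion.

\begin{lemma}\label{kummer}
Let $N$ be a complex on $\C^\times$. If the stalk of $k_{0*}(N\otimes\Ku_s)$ at
$0$ vanishes, then, for all $i$,
$$\dim H^i(\C^\times,N\otimes\Ku_s)=e(\C^\times,{}^p\!H^iN).$$
\end{lemma}
\begin{proof}
On a small punctured disc around $0$, the cohomology sheaves of
$N\otimes\Ku_s$ are local systems. Their hypercohomology spectral sequence has
two columns and converges to zero. Hence they have no non-zero section on this
punctured disc.

Let $Q:={}^p\!H^i(N)\otimes\Ku_s$. By (P1), $H^m(\C^\times,Q)=0$ for $m>0$.
Near $0$, the sheaf $\mathcal{H}^{-1}Q$ is one of the above local systems. So a
global section of $\mathcal{H}^{-1}Q$ vanishes near $0$, and therefore has
finite support. As $Q$ is perverse, this section is zero. Thus the cohomology
of $Q$ is concentrated in degree $0$. The perverse spectral sequence now gives
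$$\dim H^i(\C^\times,N\otimes\Ku_s)=\dim H^0(\C^\times,Q)=e(\C^\times,Q).$$
By (P4), tensoring with $\Ku_s$ does not change the Euler characteristic.
\end{proof}

\section{On Configuration Spaces}

\subsection{Coloured configurations}

Let $\alpha\in\N^r$ with $n:=|\alpha|\geq1$. We set
$$\Sy_\alpha:=\prod_i\Sy_{\alpha_i},\qquad
X=X_\alpha:=\prod_i\Sym^{\alpha_i}(\C)=\C^n/\Sy_\alpha .$$
A point of $X$ is a multiset of $n$ complex numbers, of which $\alpha_i$ have
colour $i$. The \emph{content} of a coloured multiset is the vector which
counts its points of each colour. Let $\tilde U\subset\C^n$ be the set of
points with distinct coordinates and $U=U_\alpha:=\tilde U/\Sy_\alpha$. The
fundamental group $B_\alpha$ of $U$ is the inverse image of $\Sy_\alpha$ in the
braid group $B_n$.

The elementary symmetric functions identify $X$ with a vector space on which
the dilations of $\C$ act with positive weights. Up to a homeomorphism, the
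positive dilations act in the usual way. So (P3) applies to $X$, and in
particular
\begin{equation}\label{stalk}
H^i(X,\IC(L))\simeq H^i(\IC(L)_0).
\end{equation}

Let $\beta\leq\alpha$ with $|\beta|\geq2$. A \emph{$\beta$-twist} is a loop in
$U$ of the following kind: a disc contains a part of the configuration of
content $\beta$, this disc makes one full turn about its centre, and the other
points do not move.

\begin{definition}
A local system $L$ on $U$ is resonant in degree $\beta$ if $1$ is an eigenvalue
of its monodromy along some $\beta$-twist.
\end{definition}

\begin{lemma}\label{top}
If $n\geq2$ and $L$ is not resonant in degree $\alpha$, then
$H^*(X,\IC(L))=0$.
\end{lemma}
\begin{proof}
The $\alpha$-twist is central in $B_\alpha$. So it defines an automorphism
$\tau$ of $L$ and hence of $\IC(L)$, and $\tau-1$ is invertible. Consider the
maps $m,\mathrm{pr}:\C\times X\rightarrow X$ given by $m(z,x)=e^{2\pi iz}x$ and
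$\mathrm{pr}(z,x)=x$. There is a unique isomorphism
$m^*L\simeq\mathrm{pr}^*L$ which is the identity for $z=0$, and for $z=1$ it is
$\tau^{\pm1}$. It extends to an isomorphism
$m^*\IC(L)\simeq\mathrm{pr}^*\IC(L)$. Both complexes are constant along
$\C\times\{0\}$. Therefore $\tau$ acts as the identity on $H^*(\IC(L)_0)$,
which must then be zero. We conclude by (\ref{stalk}).
\end{proof}

\subsection{One-parameter families}

Let $\Delta_i$ be the discriminant of the points of colour $i$, and $R_{ij}$
the resultant of the points of colours $i$ and $j$. For $a\in\Z^{r\times r}$,
we set
$$f:=\prod_i\Delta_i^{a_{ii}}\prod_{i<j}R_{ij}^{a_{ij}+a_{ji}},\qquad
a(\beta):=\sum_{i,j}a_{ij}\beta_i\beta_j-\sum_ia_{ii}\beta_i .$$
The function $f$ is invertible on $U$ and homogeneous of degree $a(\alpha)$.
Its winding number along a $\beta$-twist is $a(\beta)$.

\begin{definition}
A local system on $U$ is $a$-regular if it is not resonant in any degree
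$\beta\leq\alpha$ such that $a(\beta)\neq0$.
\end{definition}

Note that resonance is allowed in all the degrees where $a(\beta)=0$.

\begin{proposition}\label{clean}
If $L$ is $a$-regular, then $F_!(L)$ and $F_*(L)$ are clean.
\end{proposition}
\begin{proof}
The dual of $L$ is also $a$-regular. By Verdier duality, it suffices to treat
$F_*(L)$. Replacing $a$ by $-a$ exchanges $0$ and $\infty$, so we only consider
the stalk of $(k\circ g)_*L$ at a point $(x,0)$. Its cohomology is
$$\varinjlim H^*\bigl(\{u\in U\cap O:\ |f(u)|<\varepsilon\},L\bigr),$$
where $O$ runs over the neighbourhoods of $x$ and $\varepsilon\rightarrow0$. By
the Cartan--Leray spectral sequence of the finite Galois covering
$\tilde U\rightarrow U$, it is enough to show that the same limit vanishes for
the inverse images of these sets in $\tilde U$.

Let $W\rightarrow\C^n$ be the minimal wonderful model of the braid arrangement
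\cite{DCP}. This is a proper morphism from a smooth variety and an isomorphism
over $\tilde U$. The complement of $\tilde U$ is a normal crossing divisor with
components $D_I$, where $I\subseteq\{1,\ldots,n\}$ and $|I|\geq2$. If $I$ has
content $\beta$, a small loop around $D_I$ is freely homotopic to a
$\beta$-twist, and the order of $f$ along $D_I$ is $a(\beta)$.

Let $\tilde g:\tilde U\rightarrow W\times\PP^1$ be the graph of $f$, and
$\tilde L$ the inverse image of $L$. The map
$W\times\PP^1\rightarrow X\times\PP^1$ is proper. By proper base change, we are
reduced to showing that $\tilde g_*\tilde L$ has zero stalk at every point
$(w,0)$.

Choose coordinates $z_1,\ldots,z_n$ at $w$ such that $\tilde U$ is defined by
$z_1\cdots z_l\neq0$. Then $f=hz_1^{m_1}\cdots z_l^{m_l}$ with $h$ a unit. If
all the $m_i$ are zero, $|f|$ is bounded below near $w$ and the stalk is zero.
Otherwise, say $m_1\neq0$. Changing $z_1$, we may assume that $h=1$. The stalk
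is the limit of the cohomology of the sets
$$\{\,|z_i|<\eta\ (i\leq n),\quad z_1\cdots z_l\neq0,\quad
|z_1|^{m_1}\cdots|z_l|^{m_l}<\varepsilon\,\}.$$
In the coordinates $\log|z_i|$ and $\arg z_i$ $(i\leq l)$, such a set is the
product of $(S^1)^l$ and a convex set, possibly empty. If it is not empty, its
cohomology is that of the group $\Z^l$ with coefficients in a fibre of $L$. The
first generator of $\Z^l$ is a $\beta$-twist with $a(\beta)=m_1\neq0$, so it
has no eigenvalue $1$. Hence this cohomology vanishes.
\end{proof}

\begin{theorem}\label{line}
Let $L$ be a local system on $U$ and set $L_s:=L\otimes f^*\Ku_s$. For every
$i$, the dimension of $H^i(X,\IC(L_s))$ is the same for all $s\in K^\times$
such that $L_s$ is $a$-regular.
\end{theorem}
\begin{proof}
If $a(\alpha)\neq0$, these spaces are all zero by lemma \ref{top}. Let us
assume that $a(\alpha)=0$, so that $f$ is invariant under dilations.

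Set $N:=p_*F(L)$. This complex does not depend on $s$. We have
$F(L_s)=F(L)\otimes p^*\Ku_s$, whence $p_*F(L_s)=N\otimes\Ku_s$. If $L_s$ is
$a$-regular, propositions \ref{clean} and \ref{push} show that $F(L_s)$ is
clean and that
$$H^i(X,\IC(L_s))\simeq H^i(Y,F(L_s))\simeq H^i(\C^\times,N\otimes\Ku_s).$$

The graph of $f$ is stable under the dilations of $X$. So the cohomology
sheaves of $k_*F(L_s)$ are constant on the orbits of the positive dilations.
The complex $k_{0*}(N\otimes\Ku_s)$ is the direct image of $k_*F(L_s)$ on
$\PP^1$. By (P3), its stalk at $0$ is the stalk of $k_*F(L_s)$ at $(0,0)$,
which vanishes because $F(L_s)$ is clean. Lemma \ref{kummer} now gives
$$\dim H^i(X,\IC(L_s))=e(\C^\times,{}^p\!H^iN),$$
and the right-hand side does not involve $s$.
\end{proof}

\section{On Nichols Algebras}

\subsection{Twisted braidings}

Let $V=V_1\oplus\cdots\oplus V_r$ be a direct sum of finite dimensional
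Yetter--Drinfeld modules over a Hopf $K$-algebra $A$ with bijective antipode,
and let $c$ be its braiding. For $q\in T$, let $c^q$ be the map equal to
$q_{ij}c$ on $V_i\otimes V_j$. It is the braiding of a Yetter--Drinfeld module
structure on $V$ over $A\otimes K[\Z^r]$. We denote by $\B(q)$ the Nichols
algebra of $(V,c^q)$, and we define $b_{j,\alpha}(q)$ as in the introduction.
These constructions commute with field extensions. The diagonal type is the
case where $A=K$ and every $V_i$ is a line. Taking Euler characteristics in the
bar complex, we get
\begin{equation}\label{hilbert}
\Bigl(\sum_\beta\dim\B(q)_\beta\,x^\beta\Bigr)^{-1}
=\sum_{j,\beta}(-1)^jb_{j,\beta}(q)\,x^\beta .
\end{equation}

The following result is due to Kapranov and Schechtman (\cite{KS}, \S3.3). Its
analogue for quantum shuffle algebras is in \cite{ETW}.

\begin{theorem}\label{KS}
Let $V$ be a finite dimensional Yetter--Drinfeld module over a field $K$, with
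braiding $c$ and Nichols algebra $\B(V)$. Let $L_n$ be the local system on the
space of $n$-element subsets of $\C$ on whose fibre $V^{\otimes n}$ the
standard generators of $B_n$ act by $-c$ in the corresponding positions. Then
there are isomorphisms of Yetter--Drinfeld modules
$$\Tor_j^{\B(V)}(K,K)_n\simeq H^{-j}(\Sym^n(\C),\IC(L_n)).$$
\end{theorem}

We apply this to $c^q$. The part of $V^{\otimes n}$ of degree $\alpha$ is the
representation of $B_n$ induced from the representation
$V_1^{\otimes\alpha_1}\otimes\cdots\otimes V_r^{\otimes\alpha_r}$ of
$B_\alpha$. Let $L_\alpha(q)$ be the local system on $U_\alpha$ defined by the
latter. The direct image under the finite map $X_\alpha\rightarrow\Sym^n(\C)$
commutes with $\IC$. Consequently,
\begin{equation}\label{betti}
b_{j,\alpha}(q)=\dim H^{-j}(X_\alpha,\IC(L_\alpha(q))).
\end{equation}

\begin{lemma}\label{character}
Consider a loop in $U_\alpha$ along which $\Delta_i$ and $R_{ij}$ have winding
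numbers $w_i$ and $w_{ij}$. Replacing $c$ by $c^q$ multiplies the monodromy
along this loop by $\prod_iq_{ii}^{w_i}\prod_{i<j}(q_{ij}q_{ji})^{w_{ij}}$.
\end{lemma}
\begin{proof}
Each crossing contributes a factor $q_{ij}^{\pm1}$. The exponent of $q_{ii}$ is
the signed number of crossings between strands of colour $i$, which is $w_i$.
For $i\neq j$, the exponents of $q_{ij}$ and $q_{ji}$ have sum $2w_{ij}$. They
are equal, because the sequence of colours is the same at both ends of the
braid.
\end{proof}

In particular, the monodromy along a $\beta$-twist is multiplied by
$M_\beta(q)$. For $a\in\Z^{r\times r}$, let us write $s^a:=(s^{a_{ij}})\in T$.
Then
\begin{equation}\label{family}
L_\alpha(qs^a)\simeq L_\alpha(q)\otimes f^*\Ku_s,\qquad
M_\beta(qs^a)=M_\beta(q)\,s^{a(\beta)}.
\end{equation}

\subsection{Essential hypersurfaces}

From now on, $K$ is algebraically closed. For $|\beta|\geq2$, let
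$\Lambda_\beta$ be the set of eigenvalues of the full twist of $B_{|\beta|}$,
acting through $c$ on the part of $V^{\otimes|\beta|}$ of degree $\beta$. In
the diagonal type, $\Lambda_\beta=\{1\}$. A full twist has an even number of
crossings, so the sign in theorem \ref{KS} does not affect it. Therefore
$L_\alpha(q)$ can be resonant in degree $\beta$ only if $\lambda M_\beta(q)=1$
for some $\lambda\in\Lambda_\beta$.

\begin{definition}
The essential hypersurfaces for $\alpha$ are the subsets of $T$ defined by the
equations $\lambda M_\beta=1$, where $\beta\leq\alpha$, $|\beta|\geq2$ and
$\lambda\in\Lambda_\beta$. The $\alpha$-layer of $q$ is the connected component
containing $q$ of the intersection of those which pass through $q$ (it is $T$
if there are none).
\end{definition}

There are finitely many $\alpha$-layers, and each is a coset of a subtorus of
$T$. An essential hypersurface passes through $q$ if and only if it contains
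the $\alpha$-layer of $q$. Hence the points with a given $\alpha$-layer form a
dense open subset of it. The next theorem contains Theorem A.

\begin{theorem}\label{main}
If $q$ and $q'$ have the same $\alpha$-layer, then, for all $j$ and all
$\beta\leq\alpha$,
$$b_{j,\beta}(q)=b_{j,\beta}(q')\quad\textrm{and}\quad
\dim\B(q)_\beta=\dim\B(q')_\beta .$$
\end{theorem}
\begin{proof}
Write the layer as $qT'$, where $T'$ is a subtorus, and let $a_1,\ldots,a_m$ be
a basis of the cocharacters of $T'$. Let $t_1,\ldots,t_m$ be indeterminates.
Over the field $K(t_1,\ldots,t_m)$, we consider the points
$$q^{(i)}:=q\,t_1^{a_1}\cdots t_i^{a_i}\qquad(0\leq i\leq m).$$

Fix $i\geq1$, and let $\gamma\leq\alpha$ satisfy $a_i(\gamma)\neq0$. Then
$M_\gamma$ is not constant on the layer, so $\lambda M_\gamma(q)\neq1$ for all
$\lambda\in\Lambda_\gamma$. Each of $\lambda M_\gamma(q^{(i-1)})$ and
$\lambda M_\gamma(q^{(i)})$ is the product of $\lambda M_\gamma(q)$ and a
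monomial in the indeterminates, so it is also different from $1$. Thus, for all
non-zero $\beta\leq\alpha$, both $L_\beta(q^{(i-1)})$ and $L_\beta(q^{(i)})$
are $a_i$-regular. By (\ref{family}), theorem \ref{line} applies with $s=1$ and
$s=t_i$. Together with (\ref{betti}), it gives
$b_{j,\beta}(q^{(i-1)})=b_{j,\beta}(q^{(i)})$. We deduce that
$$b_{j,\beta}(q)=b_{j,\beta}(q\,t_1^{a_1}\cdots t_m^{a_m}).$$

The same holds for $q'$. Now $q'=q\,e_1^{a_1}\cdots e_m^{a_m}$ for some
$e_i\in K^\times$. The field automorphism $t_i\mapsto e_it_i$ sends
$q\,t_1^{a_1}\cdots t_m^{a_m}$ to $q't_1^{a_1}\cdots t_m^{a_m}$, and it
preserves dimensions. Therefore $b_{j,\beta}(q)=b_{j,\beta}(q')$. The assertion
about $\dim\B(q)_\beta$ follows from (\ref{hilbert}).
\end{proof}

\begin{corollary}\label{jump}
For every $D\geq0$, the set of $q\in T$ with $\dim\B(q)_\alpha\leq D$ is a
union of $\alpha$-layers. In the diagonal type, every layer is the translate of
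a subtorus by a point of finite order.
\end{corollary}
\begin{proof}
The number $\dim\B(q)_\alpha$ is the rank of a matrix whose entries are
polynomials in $q$, so the set is closed. If it contains $q$, then by theorem
\ref{main} it contains a dense subset of the layer of $q$, and hence the whole
layer. In the diagonal type, a layer is a component of a closed subgroup of
$T$, and such a component contains a point of finite order.
\end{proof}

\section{Relations of the Nichols algebras of diagonal type}

In this section, $K$ has characteristic $0$, the braiding is diagonal and
$n=|\alpha|\geq2$. We use the notation of the introduction.

\subsection{General principles}

If $|\beta|\geq2$ and $M_\beta(q)\neq1$, then $b_{j,\beta}(q)=0$ for all $j$,
by lemma \ref{top} and (\ref{betti}). This is the first assertion of Theorem B.
Since $M_\beta=1$ for $|\beta|\leq1$, formula (\ref{hilbert}) gives, for every
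$\beta$,
\begin{equation}\label{support}
y_\beta\neq0\ \Longrightarrow\ M_\beta(q)=1 .
\end{equation}

Let us suppose that $M_\alpha(q)=1$. We have to prove that
\begin{equation}\label{goal}
\sum_{j\geq2}(-1)^j(j-1)\,b_{j,\alpha}=c_\alpha .
\end{equation}
If $\alpha=\gamma+d\delta$, then $s_d(\gamma,\delta)^d=M_\alpha/M_\gamma$. So,
if $y_\gamma\neq0$, the monomial $s_d(\gamma,\delta)$ takes only finitely many
values on the $\alpha$-layer of $q$, and it is therefore constant there. By
theorem \ref{main}, both sides of (\ref{goal}) depend only on this layer. The
points of finite order are dense in it, by corollary \ref{jump}. Hence we may
assume that \emph{all the $q_{ij}$ are roots of unity}, and then that $K=\C$.

Set $L:=L_\alpha(q)$ and $I:=\IC(L)[-n]$. Let $\tilde L$ be the inverse image
of $L$ on $\tilde U$ and $\tilde I:=\IC(\tilde L)[-n]$, a complex on $\C^n$.
Then $I$ is the $\Sy_\alpha$-invariant part of the direct image of $\tilde I$.

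Let $P\simeq\PP^{n-2}$ be the projective space of $\C^n/\C(1,\ldots,1)$. Since
$M_\alpha(q)=1$, the local system $\tilde L$ is trivial on the orbits of the
affine group of $\C$. So it comes from an $\Sy_\alpha$-equivariant local system
$L_P$, with finite monodromy, on an open subset of $P$. We set
$$J:=\IC(L_P)[2-n],\qquad h_i:=\dim H^i(P,J)^{\Sy_\alpha}.$$
Outside the line $\C(1,\ldots,1)$, the complex $\tilde I$ is the inverse image
of $J$. We will compute $\sum_i(-1)^ih_i$ in two ways.

\begin{lemma}\label{lefschetz}
We have $\sum_{j\geq2}(-1)^j(j-1)\,b_{j,\alpha}=(-1)^n\sum_i(-1)^ih_i$.
\end{lemma}
\begin{proof}
The line $\C(1,\ldots,1)$ has codimension $n-1$. By Deligne's description of
intersection complexes, $H^i(\tilde I_0)$ is zero for $i>n-2$, and for
$i\leq n-2$ it is the $i$-th cohomology of $\tilde I$ on the complement of this
line. Up to homotopy, the complement is the tautological $\C^\times$-bundle
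over $P$.

As $L_P$ has finite monodromy, the hard Lefschetz theorem (\cite{BBD}, \S6.2)
holds for $H^*(P,J)$ and the hyperplane class $\eta$. The Gysin sequence then
gives
$$H^i(\tilde I_0)\simeq H^i(P,J)/\eta H^{i-2}(P,J)\qquad(i\leq n-2).$$
The class $\eta$ is invariant under $\Sy_\alpha$. Taking invariants and using
(\ref{stalk}) and (\ref{betti}), we see that $b_{j,\alpha}$ is the dimension of
the space of invariant primitive classes of degree $n-j$. A non-zero primitive
class of degree $n-j$ generates under $\eta$ a space of dimension $j-1$, in
degrees of the parity of $n-j$. The result follows from the Lefschetz
decomposition.
\end{proof}

\subsection{Calculation of the Euler characteristic}

A \emph{cluster} of $x\in X$ consists of all the points of $x$ which lie at one
given position. We denote by $\mathrm{str}$ the alternating sum of the traces
on cohomology.

\begin{lemma}\label{trace}
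Let $x\in X$.
\begin{enumerate}
\item If the clusters of $x$ have contents $\beta_1,\ldots,\beta_k$, then
$e(I_x)=(-1)^ny_{\beta_1}\cdots y_{\beta_k}$.
\item Let $d\geq2$ and suppose that $e^{2\pi i/d}x=x$. Thus $x$ has a part of
content $\gamma$ (possibly zero) at the origin, and $k$ orbits of $d$ clusters
each, with contents $\delta_1,\ldots,\delta_k$. Set $\delta:=\sum_l\delta_l$.
Let $\rho$ be the monodromy of $H^*(I_x)$ along the loop
$t\mapsto e^{2\pi it/d}x$, $0\leq t\leq1$. If $u$ is prime to $d$, then
$$\mathrm{str}(\rho^u)=(-1)^n\,y_\gamma\,y_{\delta_1}\cdots y_{\delta_k}\,
s_d(\gamma,\delta)^u .$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Surround the clusters by small disjoint discs of the same radius. This
identifies a neighbourhood of $x$ with a product of neighbourhoods of $0$ in
the $X_{\beta_l}$, and $L$ with the external product of the $L_{\beta_l}(q)$.
Hence $I_x$ is the tensor product of the complexes
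$C_{\beta_l}:=\IC(L_{\beta_l}(q))_0[-|\beta_l|]$. By (\ref{stalk}),
(\ref{hilbert}) and (\ref{betti}), we have $e(C_\beta)=(-1)^{|\beta|}y_\beta$.

(2) Carry the discs along the loop by translations. At the end, the discs of
each orbit have been permuted cyclically. Since $L$ has rank one, the resulting
isomorphism of external products is this permutation multiplied by a scalar
$\kappa$. So $\rho$ is $\kappa$ times the cyclic permutation of the factors in
each $C_{\delta_l}^{\otimes d}$. A $d$-cycle acting on $C^{\otimes d}$ has
supertrace $e(C)$. Therefore
$$\mathrm{str}(\rho^u)=(-1)^{|\gamma|+|\delta|}\,\kappa^u\,
y_\gamma\,y_{\delta_1}\cdots y_{\delta_k}.$$

To find $\kappa$, we place the same configuration of distinct points in all the
discs of each orbit, and any configuration of distinct points in the central
disc. The motion of the discs is then a loop in $U$, and $\kappa$ is the
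monodromy of $L$ along it. The difference of two points of one disc does not
turn. The difference of two points of distinct discs turns by $2\pi/d$, up to
an error which tends to $0$ with the radius. The winding numbers are therefore
\begin{align*}
w_i&=\tfrac1d\Bigl(\alpha_i^2-\gamma_i^2-d\sum_l\delta_{l,i}^2\Bigr)
=2\gamma_i\delta_i+d\delta_i^2-\sum_l\delta_{l,i}^2,\\
w_{ij}&=\tfrac1d\Bigl(\alpha_i\alpha_j-\gamma_i\gamma_j
-d\sum_l\delta_{l,i}\delta_{l,j}\Bigr)
=\gamma_i\delta_j+\gamma_j\delta_i+d\delta_i\delta_j
-\sum_l\delta_{l,i}\delta_{l,j}.
\end{align*}
Here $\delta_i$ and $\delta_{l,i}$ stand for the $i$-th coordinates of $\delta$
and of the content of the $l$-th orbit. Lemma \ref{character}, applied to the
matrix $-q$, gives
$$\kappa=(-1)^{(d-1)|\delta|}\,\chi(\gamma,\delta)\chi(\delta,\gamma)
\chi(\delta,\delta)^d\prod_l\chi(\delta_l,\delta_l)^{-1}.$$
We may assume that all the $y_{\delta_l}$ are non-zero. Then (\ref{support})
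shows that $\chi(\delta_l,\delta_l)=\prod_iq_{ii}^{\delta_{l,i}}$, whence
$\kappa=(-1)^{(d-1)|\delta|}s_d(\gamma,\delta)$. If $d$ is even, then $u$ is
odd. So the total sign is $(-1)^{|\gamma|+d|\delta|}=(-1)^n$.
\end{proof}

\begin{proposition}\label{euler}
We have $(-1)^n\sum_i(-1)^ih_i=c_\alpha$.
\end{proposition}
\begin{proof}
The quotient $Z:=P/\Sy_\alpha$ is the set of $\C^\times$-orbits $[x]$ of the
points $x\neq0$ of $X$ with barycentre $0$. Let $\mu(x)\subset\C^\times$ be the
finite stabilizer of $x$. The number $\sum_i(-1)^ih_i$ is the Euler
characteristic of the invariant part of the direct image of $J$ on $Z$.

Let $\tilde x\in\C^n$ lie over $x$. The stabilizer in $\Sy_\alpha$ of the line$\C\tilde x$ is an extension of $\mu(x)$ by the stabilizer of $\tilde x$. The
invariants of the latter in $\tilde I_{\tilde x}$ give $I_x$. Since $\tilde I$
is constant along $\C^\times\tilde x$, the remaining action of $\mu(x)$ is the
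monodromy along the orbit of $x$. By (P4), we obtain
$$\sum_i(-1)^ih_i=\sum_\zeta\int_{\{[x]\,:\,\zeta x=x\}}
\frac{\mathrm{str}(\zeta\,|\,I_x)}{|\mu(x)|}\,de ,$$
where $\zeta$ runs over the roots of unity and the integral is taken with
respect to the Euler characteristic. Set $\mathsf{y}:=H^{-1}-1$, so that
$\log(1+\mathsf{y})=\sum_\beta\ell_\beta x^\beta$.

For $\zeta=1$, we order the $k\geq2$ clusters of $x$. This covers $[x]$ exactly
$k!/|\mu(x)|$ times. The space of $k$ distinct ordered points of $\C$ modulo
the affine group has Euler characteristic $(-1)^k(k-2)!$. By lemma
\ref{trace}(1), the contribution of $\zeta=1$ is $(-1)^n$ times the coefficient
of degree $\alpha$ in
$$\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}\,\mathsf{y}^k
=(1+\mathsf{y})\log(1+\mathsf{y})-\mathsf{y}.$$
This coefficient is $-y_\alpha+\sum_{\gamma+\delta=\alpha}y_\gamma\ell_\delta$.
By (\ref{support}), $s_1(\gamma,\delta)=1$ whenever $y_\gamma\neq0$. So we have
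found $-y_\alpha$ and the term $d=1$ of $c_\alpha$.

For $\zeta=e^{2\pi iu/d}$ of order $d\geq2$, we order the $k\geq1$ orbits of
non-central clusters and record each orbit by the $d$-th power of its position.
The group $\mu(x)/\langle\zeta\rangle$ acts freely on the orderings, so this
covers $[x]$ exactly $k!\,d/|\mu(x)|$ times. The space of $k$ distinct ordered
points of $\C^\times$ modulo $\C^\times$ has Euler characteristic
$(-1)^{k-1}(k-1)!$. By lemma \ref{trace}(2), the contribution of $\zeta$ is
$(-1)^n$ times
$$\frac1d\sum_{\substack{\gamma+d\delta=\alpha\\ \delta\neq0}}
y_\gamma\,s_d(\gamma,\delta)^u\sum_{k\geq1}\frac{(-1)^{k-1}}{k}
\sum_{\substack{\delta_1+\cdots+\delta_k=\delta\\ \delta_l\neq0}}
y_{\delta_1}\cdots y_{\delta_k}.$$
The sum over $k$ is $\ell_\delta$. Adding all the contributions, we obtain
$(-1)^nc_\alpha$.
\end{proof}

Lemma \ref{lefschetz} and proposition \ref{euler} give (\ref{goal}). This
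completes the proof of Theorem B.

\begin{remark}
The number $\dim\B(q)_\alpha$ enters $c_\alpha$ only through $y_\alpha$ and
$\ell_\alpha$, and it cancels in $\ell_\alpha-y_\alpha$. For $j\geq3$, the
number $b_{j,\alpha}$ is computed from the terms of length at least $2$ of the
bar complex, which involve only products of degree $<\alpha$. So the right-hand
side of the formula of Theorem B is known as soon as $\B(q)$ is known in
degrees $<\alpha$.
\end{remark}

\subsection{Results}

In the examples, we write $p_{ij}:=q_{ij}q_{ji}$.

\begin{example}
Let $\alpha=(1,\ldots,1)$ and $M_\alpha(q)=1$. Only $d=1$ contributes, and
$c_\alpha$ is the coefficient of $x^\alpha$ in $1-(1+\log H)/H$. If there is no
relation of smaller degree, we may take $H^{-1}=1-x_1-\cdots-x_n$. We recover
the number $(n-2)!$ of \cite{Kh} and \cite{FrGa}.
\end{example}

\begin{example}
For $\alpha=(1,1,1)$, the essential hypersurfaces are $p_{ij}=1$ and
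$p_{12}p_{13}p_{23}=1$. Up to a permutation of the indices, there are six
cases.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Equations which hold & $\dim\B(q)_\alpha$ & $b_{2,\alpha}$ & $b_{3,\alpha}$\\
\hline
none & 6 & 0 & 0\\
$p_{12}p_{13}p_{23}=1$ & 5 & 1 & 0\\
$p_{12}=1$ & 4 & 0 & 0\\
$p_{12}=p_{12}p_{13}p_{23}=1$ & 4 & 0 & 0\\
$p_{12}=p_{13}=1$ & 2 & 0 & 0\\
all & 1 & 0 & 1\\
\hline
\end{tabular}
\end{center}
In the second, fourth and sixth rows, $c_\alpha$ is equal to $1$, $0$ and $-2$
respectively. The third and fourth rows show that an essential hypersurface
need not cause a jump on every layer which it meets.
\end{example}

\begin{example}
Let $\alpha=(1,1,1,1)$. Suppose that $p_{13}=p_{24}=1$ and $M_\alpha(q)=1$, and
that $q$ lies on no other essential hypersurface. In smaller degrees, the only
relations say that $v_1,v_3$ commute up to a scalar, and so do $v_2,v_4$. We
find $c_\alpha=2-2+1=1$. The two relations have no overlap, so
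$b_{j,\alpha}=0$ for $j\geq3$. Hence there is exactly one new relation of
degree $\alpha$, instead of the two which appear when the smaller degrees are
free.
\end{example}

\begin{example}
Let $r=1$ and let $q$ have order $3$, so that $\B(q)=K[v]/(v^3)$. For
$\alpha=4$, the term $-y_\alpha$ together with $d=1$ gives $-\frac{11}{12}$,
and $d=2,3,4$ give $-\frac14$, $-\frac13$, $-\frac12$. Thus $c_4=-2$, in
agreement with $b_{2,4}=0$ and $b_{3,4}=1$.
\end{example}

\begin{remark}
Unlike Theorem A, the second assertion of Theorem B does not extend to
characteristic $p>0$. For $r=1$ and $q=1$, the algebra $K[v]/(v^p)$ has a
relation of degree $p$, whereas the formula, evaluated over $\mathbb{Q}$ on the
free algebra of smaller degrees, gives $c_p=0$.
\end{remark}

\end{document}
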